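\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Flat}{\mathbb{F}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}_{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Rc}{\mathbf{R}}
\newcommand{\Pc}{\mathbf{P}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Relaxation of the $H$-mass]{A short proof of the relaxation formula \\ for functionals on polyhedral chains}
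\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Colombo, De Rosa, Marchese and Stuvard: if $H\colon\R\to[0,\infty)$ is even, subadditive, lower semicontinuous and vanishes at $0$, then relaxing the $H$-mass of real polyhedral chains in the flat norm gives
\[
\MM(R)=\int_E H(\theta)\,d\Haus^m
\]
on every rectifiable current $R=\cur{E,\tau,\theta}$. The lower bound comes from one explicit test form and Fatou's lemma. The upper bound comes from Lusin's theorem and Riemann sums.
\end{abstract}

\maketitle

\section{Introduction}

Consider an even, subadditive, lower semicontinuous cost $H\colon\R\to[0,\infty)$ with $H(0)=0$. The $H$-mass of a polyhedral chain is the integral of the cost of its multiplicity. It can be extended to rectifiable currents either by keeping the integral formula, or by relaxation in the flat norm. Colombo, De Rosa, Marchese and Stuvard proved in \cite[Theorem 2.4]{CDMS} that the two extensions agree, after White had outlined an argument for chains with coefficients in a group \cite[\S 6]{White}. The purpose of this note is to give a simpler proof of their theorem, under the same hypotheses and in every dimension and codimension.

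The lower bound in \cite{CDMS} builds on \cite{DH}. It is first proved for $0$-dimensional currents, and then transferred to higher dimensions by slicing and an integral-geometric formula. The upper bound combines a flat-norm blow-up at almost every point with the Vitali--Besicovitch covering theorem. Later work treats group coefficients \cite[Theorem 9.1]{MMST}, prescribed boundaries \cite{CFM} and, again through integral geometry, anisotropic costs \cite{BM}.

Here both bounds are obtained by cutting the current into compact pieces of nearly flat graphs. For the lower bound, we add up the multiplicities of a current above each point of the base plane of a piece, within a superlevel set of a cutoff function. One test form shows that the resulting function of the point and of the level is controlled in $L^1$ by the flat norm, so that Fatou's lemma applies. For the upper bound, we choose the pieces so that the multiplicity and its cost are continuous on them. The $H$-mass of a chain of tangent parallelepipeds is then a Riemann sum. From geometric measure theory we use only the covering of a rectifiable set by $C^1$ manifolds, the area formula, and the homotopy formula on a cube. The slicing, the integral geometry, the separate $0$-dimensional argument, the blow-up and the covering by balls all disappear, and no deformation or approximation theorem replaces them.

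The underlying ideas have classical sources. Proving semicontinuity by localizing and projecting onto a plane is a standard method for the mass; see Fleming \cite[\S 2]{Fleming} and, closest to our argument, De Pauw and Vasilyev \cite[\S 1 and \S 7]{DV}, who treat the Hausdorff mass of rectifiable chains over a normed group. Estimate \eqref{e:key} is a projected form of the usual bound on the flat norms of restrictions to superlevel sets (\cite[4.2.1]{Federer}, \cite[Lemma 2.1]{Fleming}), and its proof uses the cancellation behind \cite[4.3.1]{Federer}. A projection is also paired with a localizing function in Del Nin's proof of boundary rectifiability \cite{DelNin}. Approximation on grids in charts is standard as well; see for instance \cite[\S 3.1]{Stadler}. Our contribution is the direct route from these ideas to the theorem for a general $H$.

\section{Notation and Main Result}

Let $0\le m\le n$. We follow the notation of \cite{CDMS}, and refer to \cite{Simon} for the boundary $\partial$, the mass $\Mass$ and the push-forward of currents. The space $\Rc_m(\R^n)$ of rectifiable currents consists of the currents $R=\cur{E,\tau,\theta}$ given by
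\[
\langle R,\omega\rangle=\int_E\langle\omega,\tau\rangle\,\theta\,d\Haus^m ,
\]
where $E$ is bounded and countably $m$-rectifiable, $\tau$ is a unit $m$-vector orienting its approximate tangent planes, and $\theta\colon E\to(0,\infty)$ is integrable. We take $E,\tau,\theta$ to be Borel, and write $R\res B:=\cur{E\cap B,\tau,\theta}$. The subspace $\Pc_m(\R^n)$ of polyhedral chains consists of the finite sums $P=\sum_i\theta_i\cur{\sigma_i}$, with $\theta_i\in\R$ and $\sigma_i$ non-overlapping oriented convex $m$-polytopes. For $m=0$, it is understood that $\R^0$ is a point of measure one and that empty wedge products equal $1$.

The flat norm of a compactly supported $m$-current is $\Flat(T):=\inf_S\{\Mass(S)+\Mass(T-\partial S)\}$, where $S$ ranges over compactly supported $(m+1)$-currents. It is immediate that $\Flat\le\Mass$ and that, for every smooth compactly supported $m$-form $\omega$,
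\begin{equation}\label{e:dual}
|\langle T,\omega\rangle|\le\max\{\|\omega\|_\infty,\|d\omega\|_\infty\}\,\Flat(T).
\end{equation}

We shall use the following three textbook facts.
\begin{itemize}
\item[(a)] Up to an $\Haus^m$-null set, $E$ is contained in countably many $m$-dimensional $C^1$ submanifolds. At almost every point of $E$ on one of them, the tangent planes of the two sets agree \cite[\S 11]{Simon}.
\item[(b)] (Area formula, \cite[3.2.20]{Federer}.) If $f$ is Lipschitz, with $m$-dimensional Jacobian $J^Ef$ along $E$, and $g$ is a Borel function which is nonnegative or integrable on $E$, then
\[
\int_E g\,J^Ef\,d\Haus^m=\int\sum_{x\in E\cap f^{-1}(y)}g(x)\,d\Haus^m(y).
\]
\item[(c)] (Homotopy formula, \cite[4.1.9]{Federer}.) Let $m\ge1$, let $Q\subset\R^m$ be a cube of side $s$, and let $f,g$ be $C^1$ maps from a neighborhood of $\overline Q$ to $\R^n$. If $h(t,y)=tf(y)+(1-t)g(y)$, then $f_\sharp\cur Q-g_\sharp\cur Q=\partial h_\sharp(\cur{0,1}\times\cur Q)+h_\sharp(\cur{0,1}\times\partial\cur Q)$. Hence, if $\|Df\|,\|Dg\|\le L$ on $Q$,
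\begin{equation}\label{e:homotopy}
\Flat(f_\sharp\cur Q-g_\sharp\cur Q)\le\big((Ls)^m+2m(Ls)^{m-1}\big)\sup_Q|f-g|.
\end{equation}
\end{itemize}

\begin{assumption}\label{a:H}
The Borel function $H\colon\R\to[0,\infty)$ satisfies:
\begin{itemize}
\item[$(H1)$] $H(0)=0$ and $H(-a)=H(a)$ for all $a\in\R$;
\item[$(H2)$] $H(a+b)\le H(a)+H(b)$ for all $a,b\in\R$;
\item[$(H3)$] $H$ is lower semicontinuous.
\end{itemize}
\end{assumption}

\begin{remark}\label{r:H}
Applying $(H2)$ to partial sums and then $(H3)$, we get $H(\sum_i a_i)\le\sum_iH(a_i)$ for every convergent series. Moreover, on any measure space,
\begin{equation}\label{e:fatou}
v_j\to v\ \text{ in }L^1\quad\Longrightarrow\quad\int H(v)\le\liminf_{j\to\infty}\int H(v_j).
\end{equation}
Indeed, take a subsequence which realizes the lower limit and converges almost everywhere, and use $(H3)$ and Fatou's lemma.
\end{remark}

The $H$-mass of $R=\cur{E,\tau,\theta}$ is $\MM(R):=\int_EH(\theta)\,d\Haus^m\in[0,\infty]$. On polyhedral chains it equals $\Phi_H(P):=\sum_iH(\theta_i)\Haus^m(\sigma_i)$, and the lower semicontinuous envelope of $\Phi_H$ is
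\[
F_H(T):=\inf\Big\{\liminf_{j\to\infty}\Phi_H(P_j)\,:\,P_j\in\Pc_m(\R^n),\ \Flat(T-P_j)\to0\Big\}.
\]

\begin{theorem}[{\cite[Theorem 2.4]{CDMS}}]\label{t:main}
Under Assumption \ref{a:H}, $F_H(R)=\MM(R)$ for every $R\in\Rc_m(\R^n)$.
\end{theorem}

The theorem splits into two statements, which are Propositions 2.5 and 2.6 of \cite{CDMS}. We prove both below. The first, applied with $U=\R^n$ to polyhedral sequences, gives $\MM\le F_H$.

\begin{proposition}\label{p:lsc}
Under Assumption \ref{a:H}, if $T_j,T\in\Rc_m(\R^n)$ and $\Flat(T-T_j)\to0$, then for every open set $U\subset\R^n$
\[
\MM(T\res U)\le\liminf_{j\to\infty}\MM(T_j\res U).
\]
\end{proposition}

The second, applied with $\e=1/j$, gives $F_H\le\MM$ and thus Theorem \ref{t:main}.

\begin{proposition}\label{p:approx}
Suppose only that $H\colon\R\to[0,\infty)$ is Borel and satisfies $(H1)$. Given $R\in\Rc_m(\R^n)$ and $\e>0$, some $P\in\Pc_m(\R^n)$ satisfies
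\[
\Flat(R-P)\le\e,\qquad\Phi_H(P)\le\MM(R)+\e,\qquad\Mass(P)\le\Mass(R)+\e.
\]
\end{proposition}

Both proofs use the same decomposition of $R=\cur{E,\tau,\theta}$. We call $K\subset E$ an \emph{$\e$-patch} of $R$ if, in suitable orthonormal coordinates $\R^n=\R^m\times\R^{n-m}$, the following hold:
\begin{itemize}
\item[$(i)$] $K=\gamma(A)$, where $A\subset\R^m$ is compact and $\gamma(y)=(y,f(y))$ is $C^1$ near $A$;
\item[$(ii)$] the $m$-vector $\xi:=\partial_1\gamma\wedge\dots\wedge\partial_m\gamma$ has length $J:=|\xi|\le1+\e$ on $A$;
\item[$(iii)$] $(\theta\tau)\circ\gamma=u\,\xi/J$ on $A$, where both $u\colon A\to\R$ and $H\circ u$ are continuous.
\end{itemize}
We extend $u$ by zero outside $A$, and write $\cur u$ for the $m$-current in $\R^m$ with density $u$. By the area formula and $(H1)$,
\begin{equation}\label{e:patch}
R\res K=\gamma_\sharp\cur u,\qquad\MM(R\res K)=\int_AH(u)J\,dy,\qquad\Mass(R\res K)=\int_A|u|J\,dy.
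\end{equation}

\begin{lemma}\label{l:patches}
If $H\colon\R\to[0,\infty)$ is Borel and $\e>0$, then $\Haus^m$-almost all of $E$ is covered by an at most countable family of pairwise disjoint $\e$-patches of $R$.
\end{lemma}

\begin{proof}
Near each of its points, a $C^1$ submanifold is a graph with $J\le1+\e$ over a ball in its tangent plane. By (a), countably many such graphs cover almost all of $E$. Assign each point to the first graph containing it, and discard a null set. This splits $E$ into disjoint sets $\gamma(B)$, with $B$ bounded and Borel, on which $\tau\circ\gamma=\pm\xi/J$. Put $u:=\pm\theta\circ\gamma$ with the same sign. By Lusin's theorem, $u$ and $H\circ u$ have continuous restrictions to a compact set $A_1\subset B$ with at least half the measure of $B$. Repeating this in $B\setminus A_1$, and so on, we exhaust almost all of $B$ by disjoint compact sets $A_k$. The patches $\gamma(A_k)$ cover almost all of $\gamma(B)$.
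\end{proof}

\section{Proof of Proposition \ref{p:lsc}}

We first turn flat convergence into $L^1$ convergence. Fix orthonormal coordinates, let $p\colon\R^n\to\R^m$ be the projection onto the first $m$ of them, and set $dp:=dx_1\wedge\dots\wedge dx_m$ and $Z:=\R^m\times(0,1)$. For $T=\cur{E,\tau,\theta}\in\Rc_m(\R^n)$ and $\varphi\in C_c^\infty(\R^n;[0,1])$, define
\begin{equation}\label{e:v}
v_T^\varphi(y,t):=\sum_{x\in E\cap p^{-1}(y),\ \varphi(x)>t}\theta(x)\,\sgn\langle dp,\tau(x)\rangle,\qquad(y,t)\in Z.
\end{equation}
The Jacobian of $p$ along $E$ is $|\langle dp,\tau\rangle|\le1$, so the area formula gives
\begin{equation}\label{e:area}
\int_{\R^m}\sum_{x\in E\cap p^{-1}(y)}g(x)\,dy\le\int_Eg\,d\Haus^m\qquad\text{for every Borel }g\ge0.
\end{equation}
The choice $g=\theta$ shows that the series \eqref{e:v} is dominated, uniformly in $t$, by a series whose sum is integrable in $y$. Outside a null set of $y$'s, the function $v^\varphi_T$ is therefore well defined, measurable in $y$ and right-continuous in $t$. So it is jointly measurable, and $v_T^\varphi\in L^1(Z)$.

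\begin{lemma}\label{l:key}
For all $T,T'\in\Rc_m(\R^n)$ and $\varphi$ as above,
\begin{align}
\int_ZH(v_T^\varphi)&\le\MM(T\res\{\varphi>0\}),\label{e:cost}\\
\|v_T^\varphi-v_{T'}^\varphi\|_{L^1(Z)}&\le\max\{1,\|d\varphi\|_\infty\}\,\Flat(T-T').\label{e:key}
\end{align}
\end{lemma}

\begin{proof}
By $(H1)$ and Remark \ref{r:H}, $H(v_T^\varphi(y,t))$ is at most the sum of $H(\theta(x))$ over the points $x\in E\cap p^{-1}(y)$ with $\varphi(x)>0$. Thus \eqref{e:cost} follows from \eqref{e:area}.

To prove \eqref{e:key}, take $\psi\in C_c^\infty(Z)$ with $|\psi|\le1$, extended by zero, and consider the smooth compactly supported form
\[
\omega(x):=\Big(\int_0^{\varphi(x)}\psi(p(x),t)\,dt\Big)\,dp.
\]
Since $dx_i\wedge dp=0$ for $i\le m$, no derivative of $\psi$ appears in $d\omega=\psi(p,\varphi)\,d\varphi\wedge dp$. Hence $\|\omega\|_\infty\le1$ and $\|d\omega\|_\infty\le\|d\varphi\|_\infty$. By the area formula and Fubini's theorem,
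\[
\int_Z\psi\,v_T^\varphi=\int_0^1\int_{E\cap\{\varphi>t\}}\psi(p(x),t)\,\langle dp,\tau(x)\rangle\,\theta(x)\,d\Haus^m(x)\,dt=\langle T,\omega\rangle,
\]
and likewise for $T'$. Subtract the two identities, apply \eqref{e:dual}, and take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lsc}]
\emph{Step 1: one patch.} Let $K$ be an $\e$-patch of $T$, and let $V\supset K$ be open. We claim that
\begin{equation}\label{e:onepatch}
\MM(T\res K)\le(1+\e)\liminf_{j\to\infty}\MM(T_j\res V).
\end{equation}
We work in the coordinates of the patch. Choose $\varphi_k\in C_c^\infty(\R^n;[0,1])$ equal to $1$ on $K$ and supported in $V\cap\{\dist(\cdot,K)<1/k\}$. For fixed $k$, \eqref{e:key} shows that $v_{T_j}^{\varphi_k}\to v_T^{\varphi_k}$ in $L^1(Z)$. By \eqref{e:fatou} and \eqref{e:cost},
\begin{equation}\label{e:fixedk}
\int_ZH(v_T^{\varphi_k})\le\liminf_{j\to\infty}\MM(T_j\res V).
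\end{equation}
Since $\langle dp,\xi\rangle=1$, property $(iii)$ shows that $K$ contributes exactly $u(y)$ to the sum defining $v_T^{\varphi_k}(y,t)$. Regarding $u$ as a function on $Z$ and estimating the other terms by \eqref{e:area}, we find
\[
\|v_T^{\varphi_k}-u\|_{L^1(Z)}\le\Mass\big(T\res\{0<\dist(\cdot,K)<1/k\}\big).
\]
The right-hand side tends to $0$ because $T$ has finite mass. By \eqref{e:fatou} and \eqref{e:fixedk} we get $\int_AH(u)\,dy\le\liminf_j\MM(T_j\res V)$. Now \eqref{e:onepatch} follows from \eqref{e:patch} and $(ii)$.

\smallskip
\emph{Step 2: summation.} Lemma \ref{l:patches}, applied to $T\res U$, gives disjoint $\e$-patches $K_i\subset U$ of $T$ with $\sum_i\MM(T\res K_i)=\MM(T\res U)$. Being compact, $K_1,\dots,K_N$ have pairwise disjoint open neighborhoods $V_i\subset U$. By \eqref{e:onepatch},
\[
\sum_{i=1}^N\MM(T\res K_i)\le(1+\e)\sum_{i=1}^N\liminf_{j\to\infty}\MM(T_j\res V_i)\le(1+\e)\liminf_{j\to\infty}\MM(T_j\res U).
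\]
Taking the supremum over $N$ and letting $\e\to0$ proves the proposition, whether $\MM(T\res U)$ is finite or not.
\end{proof}

\section{Proof of Proposition \ref{p:approx}}

In this section $H$ is Borel and satisfies $(H1)$. Again we begin with a single patch.

\begin{lemma}\label{l:riemann}
Let $K$ be a $1$-patch of $R$. For small $s>0$ there are chains $P_s\in\Pc_m(\R^n)$, supported within distance $O(s)$ of $K$, such that as $s\to0$
\[
\Flat(R\res K-P_s)\to0,\qquad\Phi_H(P_s)\to\MM(R\res K),\qquad\Mass(P_s)\to\Mass(R\res K).
\]
\end{lemma}

\begin{proof}
If $m=0$, then $R\res K$ is itself polyhedral, so let $m\ge1$. Fix a compact neighborhood $A'$ of $A$ in the open set where $\gamma$ is $C^1$, and put $L:=\max_{A'}\|D\gamma\|$. Partition $\R^m$ by a grid of half-open cubes of side $s$, and let $Q$ range over those which meet $A$. For small $s$ they lie in $A'$, so there are $O(s^{-m})$ of them. Pick $a_Q\in Q\cap A$ in each. For every continuous $g\colon A\to\R$, extended by zero,
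\begin{equation}\label{e:riemann}
g_s:=\sum_Qg(a_Q)\mathbf 1_Q\longrightarrow g\qquad\text{in }L^1(\R^m).
\end{equation}
Indeed, $|g_s|\le(\max|g|)\mathbf 1_{A'}$, and $g_s\to g$ pointwise: on $A$ by continuity, and off $A$ because $A$ is closed.

Define
\[
\ell_Q(y):=\gamma(a_Q)+D\gamma(a_Q)(y-a_Q),\qquad P_s:=\sum_Qu(a_Q)\,(\ell_Q)_\sharp\cur Q.
\]
The parallelepiped $\ell_Q(Q)$ has measure $J(a_Q)s^m$ and lies within distance $L\sqrt m\,s$ of $K$. It is a graph over $Q$, so different parallelepipeds do not overlap. Therefore
\[
\Phi_H(P_s)=\int_{\R^m}\big(H(u)J\big)_s\,dy,\qquad\Mass(P_s)=\int_{\R^m}\big(|u|J\big)_s\,dy.
\]
By $(iii)$, \eqref{e:riemann} and \eqref{e:patch}, these tend to $\MM(R\res K)$ and $\Mass(R\res K)$.

Since $D\gamma$ is uniformly continuous on $A'$, we have $\sup_Q|\gamma-\ell_Q|=o(s)$ uniformly in $Q$. Then \eqref{e:homotopy} gives $\Flat(\gamma_\sharp\cur Q-(\ell_Q)_\sharp\cur Q)=o(s^m)$, also uniformly. Using \eqref{e:riemann} with $g=u$, we conclude that
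\begin{align*}
\Flat(R\res K-P_s)&\le\Mass(\gamma_\sharp\cur{u-u_s})+\sum_Q|u(a_Q)|\,\Flat\big(\gamma_\sharp\cur Q-(\ell_Q)_\sharp\cur Q\big)\\
&\le L^m\|u-u_s\|_{L^1}+\max_A|u|\cdot O(s^{-m})\cdot o(s^m)\longrightarrow0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
Since $\Mass(R)<\infty$, Lemma \ref{l:patches} gives finitely many disjoint $1$-patches $K_1,\dots,K_N$ such that $R':=\sum_iR\res K_i$ satisfies $\Mass(R-R')\le\e/2$. Let $P^i_s$ be the chains of Lemma \ref{l:riemann} for $K_i$, and set $P_s:=\sum_iP_s^i$. The $K_i$ are at positive distance from each other, so for small $s$ the $P_s^i$ have disjoint supports. Hence, as $s\to0$,
\[
\Flat(R'-P_s)\to0,\qquad\Phi_H(P_s)\to\MM(R')\le\MM(R),\qquad\Mass(P_s)\to\Mass(R')\le\Mass(R).
\]
It suffices to take $P=P_s$ with $s$ small enough. This proves the proposition, and with it Theorem \ref{t:main}.
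\end{proof}

\end{document}
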